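# Functions of independent random variables concentrate like their linearizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurer and Pontil extended Bernstein's inequality for sub-exponential variables from sums to general functions of independent variables. We prove two comparison theorems that give such extensions with no assumption on the tails. The first transfers every integrated tail bound, and hence the convex order, from sums to general functions. The second transfers every moment bound, with a constant independent of the exponent and with no supremum over the frozen variables. It also shows that Pisier's inequality for real functions on the discrete cube holds with an absolute constant. In addition, we find the optimal constants in the Maurer–Pontil inequality and prove versions governed by the conditional variances.

## 1. Setting and previous results

Let $X=(X_1,\dots,X_n)$ have independent coordinates, and let $X'$ be an independent copy. Let $f(X)$ be real and integrable, and put $F=f(X)-\mathbb Ef(X)$. Write $\mathbb E_k$ for integration over the $k$-th coordinate, and set

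$$d_k=f-\mathbb E_kf,\qquad D_k(x)=d_k(x_1,\dots,x_{k-1},X_k',x_{k+1},\dots,x_n).$$

The $D_k(x)$ are the centered conditional versions of Maurer and Pontil [MP]. For almost every fixed $x$ they are independent and centered. We call their sum

$$L_x=\sum_{k=1}^nD_k(x)$$

the *linearization* of $f$ at $x$, and write $L=L_X$. Expectations and norms of $D_k(x)$ and $L_x$ refer to $X'$ alone. Those of $L$ refer to $(X,X')$. All suprema over $x$ are essential suprema.

Put $\|Y\|_{\psi_\alpha}=\sup_{r\ge1}r^{-1/\alpha}\|Y\|_r$ and

$$V=\sup_x\sum_k\|D_k(x)\|_{\psi_1}^2,\qquad M=\sup_x\max_k\|D_k(x)\|_{\psi_1},\qquad v=\sup_x\sum_k\mathbb ED_k(x)^2\le4V.$$

The main theorem of [MP] is

$$\mathbb P(F>t)\le\exp\Big(-\frac{t^2}{4e^2V+2eMt}\Big).\tag{1}$$

A variant in [MP] replaces $4e^2V$ by $2\sup_x\sum_k\|D_k(x)\|_{2p}^2$ and $M$ by $Mp/(p-1)$. As noted there, it degenerates as $p\to1$, so it cannot reach $v$.

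The strongest related results that I know are the following.

* **Exponential moments.** Eshima, Esposito and Paudice [EEP] recently proved, for $f$ bounded above and $\lambda>0$, that
$$\mathbb Ee^{\lambda F}\le\sup_x\mathbb Ee^{\lambda L_x}.\tag{2}$$
This transfers Chernoff bounds without loss. It gives nothing for heavy upper tails, or when the supremum is infinite. Birrell [B] allows certain structured non-uniform bounds on conditional exponential moments.

* **Heavy tails.** Li and Liu [LL1, LL2] give frameworks for extending inequalities from sums to functions, and obtain sub-Weibull and Fuk–Nagaev type bounds. Lei, Bonnerjee, Han and Wu [LBHW] prove tail bounds under finite $L^p$ moments. The hypotheses of these bounds control a norm of $D_k(x)$ uniformly in $x$.

* **Moments without suprema.** The moment Efron–Stein inequality of Boucheron, Bousquet, Lugosi and Massart [BBLM] bounds $\|F\|_p$ by $C\sqrt p$ times the norm of a square function. For one exponential variable it gives order $p^{3/2}$ instead of $p$. Hitczenko's decoupling theorem [H] has an absolute constant. However, it compares $F$ with a sum whose terms are averaged over different sets of coordinates, rather than with $L$.

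* **The discrete cube.** For the uniform measure on $\{-1,1\}^n$, the inequality $\|F\|_p\le C_p\|L\|_p$ is Pisier's inequality for real functions. Talagrand [T] proved that $C_p$ can be taken independent of $n$. The best growth in $p$ that I know is $O(\sqrt p)$; see [IV, §4.1].

## 2. New results

Write $U\le_{cx}W$ if $\mathbb E\Phi(U)\le\mathbb E\Phi(W)$ for all convex $\Phi$.

**Theorem 1 (tails).** For every $t\ge0$,

$$\mathbb E(F-21t)_+\le21\sup_x\mathbb E(L_x-t)_+ .$$

In particular:

1. If $\mathbb P(L_x>s)\le\phi(s)$ for almost every $x$ and all $s>0$, then $\mathbb P(F>42t)\le t^{-1}\int_t^\infty\phi(s)\,ds$ for all $t>0$.
2. If $W$ is integrable and $L_x\le_{cx}W$ for almost every $x$, then $F\le_{cx}21W$.

**Theorem 2 (moments).** For every $1\le p\le\infty$,

$$\|F\|_p\le33\,\|L\|_p .$$

For $1\le p\le2$, the constant can be taken to be $4.2$.

These are the main results, and to my knowledge both are new. Theorem 1 is one-sided and needs neither exponential moments nor variances. Theorem 2 has no supremum over $x$. On the cube it replaces $O(\sqrt p)$ by $33$. (The order $\sqrt p$ is necessary when $L$ is replaced by the Euclidean length of the gradient. That version follows from ours by Khintchine's inequality.)

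If $f$ is a sum of functions of single coordinates, then $L_x$ has the law of $F$. So both theorems are optimal up to the numerical constants, which I have not optimized. Section 8 shows that in Theorem 1 the supremum cannot be replaced by an average, and integrated tails cannot be replaced by tails.

Theorem 2 removes both the suprema and the sub-exponential hypothesis from (1).

**Corollary 3.** Let $p\ge2$, $0<\alpha\le1$ and $b_k(x)=\|D_k(x)\|_{\psi_\alpha}$. Then

$$\|F\|_p\le C_\alpha\Big(\sqrt p\,\Big\|\Big(\sum_kb_k(X)^2\Big)^{1/2}\Big\|_p+p^{1/\alpha}\big\|\max_kb_k(X)\big\|_p\Big).$$

Moreover, with an absolute constant $C$,

$$\|F\|_p\le\frac{Cp}{\log p}\Big(\Big\|\Big(\sum_k\mathbb E_kd_k^2\Big)^{1/2}\Big\|_p+\Big(\sum_k\|d_k\|_p^p\Big)^{1/p}\Big).$$

Removing the suprema matters already for $f=x_1x_2$ with Gaussian inputs. There $V$, $M$ and the right side of (2) are infinite, while Theorem 2 gives the correct order $\|F\|_p=O(p)$.

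When the suprema are finite, we also get optimal leading constants.

**Theorem 4.** Let $f(X)$ be nonconstant and let $u>0$. Each statement below assumes that its parameters are finite.

(a) With probability at least $1-e^{-u}$,
$$F\le\sqrt{8Vu}+eMu .$$
Neither $8$ nor $e$ can be decreased. Also, (1) holds with $8$ in place of $4e^2$.

(b) With probability at least $1-e^{-u}$,
$$F\le\sqrt{2vu}+e^2M\Big(1+\frac13\log\frac{4V}v\Big)u .$$
The logarithm cannot be replaced by a function of $V/v$ of smaller order.

(c) Let $r>2$ and $m_r=\sup_x\sum_k\mathbb E(D_k(x))_+^r$. With probability at least $1-2e^{-u}$,
$$F\le\sqrt{2vu}+C_r(m_re^u)^{1/r}.$$

Parts (a) and (b) use only the extension of (2) to unbounded $f$, which is a small step beyond [EEP]. Part (c) needs the more general Lemma 5 below. For sums and martingales, a bound of the form (c) is due to Rio [R].

## 3. Averaging over orderings

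For $S\subseteq[n]$, let $P_S$ denote conditional expectation given $X_S=(X_i)_{i\in S}$. We abbreviate $S\cup\{k\}$ and $S\setminus\{k\}$ to $S\cup k$ and $S\setminus k$. Let $\mathbf E_s$ denote the average over a random set $S$ of *density* $s$, meaning that each index is included independently with probability $s$.

For an ordering $\pi$ of $[n]$, let $\pi_k$ be the set of indices preceding $k$. For integrable functions $g=(g_1,\dots,g_n)$ of $X$, define

$$\mathcal A(g)=\frac1{n!}\sum_\pi\sum_kP_{\pi_k\cup k}\,g_k=\int_0^1\mathbf E_s\sum_kP_{S\cup k}\,g_k\,ds.\tag{3}$$

To see the second equality, generate $\pi$ by independent uniform arrival times in $[0,1]$, and condition on the arrival time $s$ of $k$. Averages of this kind were used for Pisier's inequality in [HN, E], and for (2) in [EEP].

The operator $\mathcal A$ is linear and positive, and $\mathbb E\mathcal A(g)=\sum_k\mathbb Eg_k$. Since $P_{S\cup k}d_k=P_{S\cup k}f-P_{S\setminus k}f$, telescoping gives

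$$\mathcal A(d_1,\dots,d_n)=F.$$

**Lemma 5.** Let $g_1,\dots,g_n$ be integrable and put $\gamma_k=\log\mathbb E_ke^{g_k}$. If $\sum_k\gamma_k\le K$ almost everywhere for a constant $K$, then $\mathbb Ee^{\mathcal A(g)}\le e^K$.

*Proof.* Each $\gamma_k$ is integrable, because $\mathbb E_kg_k\le\gamma_k\le K-\sum_{j\ne k}\mathbb E_jg_j$. Fix $\pi$ and put $Z_k=P_{\pi_k\cup k}(g_k-\gamma_k)$. By Jensen's inequality,

$$P_{\pi_k}e^{Z_k}\le P_{\pi_k}e^{g_k-\gamma_k}=1.$$

Successive conditioning gives $\mathbb E\exp\sum_kZ_k\le1$. Averaging over $\pi$ and using convexity gives $\mathbb E\exp(\mathcal A(g)-\mathcal A(\gamma))\le1$.

Finally, $\gamma_k$ does not depend on $x_k$, so $P_{S\cup k}\gamma_k=P_S\gamma_k$. Hence $\mathcal A(\gamma)=\int_0^1\mathbf E_sP_S\big(\sum_k\gamma_k\big)ds\le K$. ∎

Taking $g_k=\lambda d_k$ gives (2) for every integrable $f$. We will also apply the lemma to truncations of the $d_k$, which need not be the differences of any function.

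From now on, $Y_1,\dots,Y_n$ denote independent centered real variables, and $Y_I=\sum_{k\in I}Y_k$. By conditional Jensen,

$$Y_I\le_{cx}Y_J\qquad\text{for }I\subseteq J.\tag{4}$$

## 4. Proof of Theorem 2 for $1\le p\le2$

This case adapts the argument of Ivanisvili, van Handel and Volberg [IvHV] on the cube.

**Lemma 6.** For $1\le p\le2$ and $0<\varepsilon<1$,

$$\big(\mathbf E_\varepsilon\|Y_S\|_p^p\big)^{1/p}\le\min(1,3\sqrt\varepsilon)\,\|Y_{[n]}\|_p.$$

*Proof.* By (4) we may assume $\varepsilon\le1/9$. Then $N=\lfloor1/\varepsilon\rfloor\ge8/(9\varepsilon)$. For any partition $I_1,\dots,I_N$ of $[n]$ and independent random signs $\xi_j$,

$$\Big(\sum_j\|Y_{I_j}\|_p^2\Big)^{1/2}\le\Big\|\Big(\sum_jY_{I_j}^2\Big)^{1/2}\Big\|_p\le\sqrt2\,\Big\|\sum_j\xi_jY_{I_j}\Big\|_p\le2\sqrt2\,\|Y_{[n]}\|_p.$$

The first step is the reverse Minkowski inequality in $L^{p/2}$. The second is Khintchine's inequality with Szarek's constant. The third is (4), since a signed sum is a difference of two subsums.

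As $p\le2$, it follows that

$$\frac1N\sum_j\|Y_{I_j}\|_p^p\le(8/N)^{p/2}\|Y_{[n]}\|_p^p\le(3\sqrt\varepsilon)^p\|Y_{[n]}\|_p^p.$$

Now assign the indices to the $N$ classes independently and uniformly. Each class has density $1/N\ge\varepsilon$, so (4) completes the proof. ∎

The term $P_{S\cup k}d_k$ does not depend on whether $k\in S$. Therefore (3) gives

$$F=\int_0^1\frac1{1-s}\,\mathbf E_s\sum_{k\notin S}P_{S\cup k}d_k\,ds.$$

For fixed $S$, evaluate the inner sum at $(X_S,X'_{S^c})$, which has the law of $X$. The result is $\mathbb E\big[\sum_{k\notin S}D_k(X)\mid X_S,X'\big]$. So the inner sum has $L^p$ norm at most $\|\sum_{k\notin S}D_k(X)\|_p$.

The set $S^c$ has density $\varepsilon=1-s$. Minkowski's and Jensen's inequalities, with Lemma 6 applied conditionally on $X$, yield

$$\|F\|_p\le\|L\|_p\int_0^1\min(1,3\sqrt\varepsilon)\,\frac{d\varepsilon}\varepsilon=(2+\log9)\|L\|_p\le4.2\,\|L\|_p.\qquad∎$$

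## 5. Proof of Theorem 1

One value of the integrated tail of a sum controls both its large jumps and an exponential moment of what remains.

**Lemma 7.** Suppose $\mathbb E(Y_{[n]}-1)_+\le\delta$ with $0<\delta\le1/4$, and put $\lambda=\frac1{12}\log(1/\delta)$. Then

$$\sum_k\mathbb E(Y_k-4)_+\le2\delta,\qquad\mathbb E\exp\Big(\lambda\sum_k(Y_k\wedge4)\Big)\le\tfrac32\,\delta^{-1/2}.$$

*Proof.* By (4), $\mathbb E(Y_I-1)_+\le\delta$ for all $I$.

Put $a_k=\mathbb P(Y_k>4)$ and $c_k=\mathbb E(Y_k-4)_+$, and let $a_I,c_I$ be their sums over $I$. Note that $a_k\le\delta/3$. Suppose $a_I\le1/2$, and let $B$ be the event that $Y_k>4$ for some $k\in I$. For $k\in I$, centering and independence give

$$\mathbb E[Y_k1_B]=-\mathbb E[Y_k1_{B^c}]=(c_k+4a_k)\prod_{j\in I\setminus k}(1-a_j)\ge\tfrac12c_k+2a_k.$$

Since $\mathbb P(B)\le a_I$, we get

$$\delta\ge\mathbb E[(Y_I-1)1_B]\ge\tfrac12c_I+a_I.$$

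In particular $a_I\le\delta$. Adding one index to $I$ thus raises $a_I$ to at most $4\delta/3\le1/2$. By induction the last display holds for $I=[n]$, which proves the first claim.

For the second claim we use a Hoffmann-Jørgensen type iteration. Let $T_j=\sum_{k\le j}(Y_k\wedge4)$. For each $i$, Doob's maximal inequality for the submartingale $(Y_{\{i+1,\dots,j\}}-1)_+$ gives

$$\mathbb P\Big(\max_{j\ge i}(T_j-T_i)>2\Big)\le\delta.$$

Let $\sigma_0=0$, and let $\sigma_{l+1}$ be the first $j>\sigma_l$ with $T_j-T_{\sigma_l}>2$, if there is one. Let $J$ be the largest $l$ for which $\sigma_l$ exists. By independence, $\mathbb P(J\ge l)\le\delta^l$.

Each completed block increases $T$ by at most $6$, and the last incomplete block by at most $2$. Hence $T_n\le6(J+1)$. Since $e^{6\lambda}=\delta^{-1/2}$, comparison with a geometric variable gives

$$\mathbb Ee^{\lambda T_n}\le\delta^{-1/2}(1-\delta)\sum_{l\ge0}\delta^{l/2}=\delta^{-1/2}(1+\sqrt\delta)\le\tfrac32\delta^{-1/2}.\qquad∎$$

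*Proof of Theorem 1.* Let $\beta=\sup_x\mathbb E(L_x-t)_+$, which we may assume finite.

Suppose first that $\beta\ge t/4$. Both $F$ and $L$ are centered, so Section 4 with $p=1$ gives

$$\mathbb EF_+\le4.2\,\mathbb EL_+\le4.2(t+\beta)\le21\beta.$$

Now suppose $\beta<t/4$. Rescale so that $t=1$, and take $\delta\in(\beta,1/4]$. Write $F=Z+U$, where

$$Z=\mathcal A\big((d_k\wedge4)_k\big),\qquad U=\mathcal A\big(((d_k-4)_+)_k\big)\ge0.$$

Apply Lemma 7 to $Y_k=D_k(x)$ for almost every $x$. Its first claim gives $\mathbb EU\le2\delta$. Its second claim, with Lemma 5 for $g_k=\lambda(d_k\wedge4)$, gives $\mathbb Ee^{\lambda Z}\le\frac32\delta^{-1/2}$. Using $z_+\le e^{\lambda z}/(e\lambda)$ and $e^{-18\lambda}=\delta^{3/2}$, we find

$$\mathbb E(Z-18)_+\le\frac{3\delta}{2e\lambda}\le\frac{18\,\delta}{e\log4}<5\delta.$$

Thus $\mathbb E(F-18)_+\le7\delta$. Letting $\delta\downarrow\beta$ proves the main inequality.

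Statement 1 follows by Markov's inequality.

For statement 2, note that $W$ is centered and that $\mathbb E(F/21-t)_+\le\mathbb E(W-t)_+$ for $t\ge0$. Apply the same bound to $-f$ and $-W$, and use $(z+t)_+=z+t+(-z-t)_+$. This extends the inequality to all real $t$. For variables with equal means, that is equivalent to the convex order. ∎

## 6. Proof of Theorem 2 for $p\ge2$

The case $p=\infty$ follows by taking a limit. So fix $2\le p<\infty$, put $q=p/(p-1)\in(1,2]$, and assume $\|L\|_p<\infty$. By (4), each $d_k$ is in $L^p$, and hence so is $F=\mathcal A(d)$.

For a number $\tau>0$ and a centered $Y\in L^p$, define

$$h(\tau,Y)=\|(\tau+Y)_+\|_p-\tau.$$

The norm on the right is jointly convex in $(\tau,Y)$ and at least $\tau$. It is also nondecreasing and 1-Lipschitz in $\tau$. Thus $h$ is nonnegative, jointly convex and nonincreasing in $\tau$, while $\tau+h(\tau,Y)$ is nondecreasing in $\tau$.

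The next lemma is a variant of the lower bound in Latała's moment estimate [La].

**Lemma 8.** If $\tau>0$ and $\tau\ge2\sqrt e\,\|Y_{[n]}\|_p$, then $\sum_kh(\tau,Y_k)\le\tau$.

*Proof.* Rescale so that $\tau=1$. Let $\mathsf e_j$ be the $j$-th elementary symmetric polynomial in $Y_1,\dots,Y_n$. Assign the indices independently and uniformly to $j$ classes $I_1,\dots,I_j$. The average of $Y_{I_1}\cdots Y_{I_j}$ over assignments is $j!\,j^{-j}\mathsf e_j$. For a fixed assignment the factors are independent, so (4) gives

$$\|\mathsf e_j\|_p\le\frac{j^j}{j!}\|Y_{[n]}\|_p^j.$$

Consequently,

$$1+\sum_kh(1,Y_k)\le\prod_k\|1+Y_k\|_p=\Big\|1+\sum_{j=1}^n\mathsf e_j\Big\|_p\le1+\sum_{j\ge1}\frac{j^j}{j!}\Big(\frac1{2\sqrt e}\Big)^j=2.$$

The last equality is the classical tree-function identity $1+\sum_{j\ge1}\frac{j^j}{j!}(ae^{-a})^j=\frac1{1-a}$, valid for $0\le a<1$, at $a=1/2$. ∎

The main step is the following dual estimate.

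**Proposition 9.** Let $\rho\in L^q$ be a strictly positive function of $X$ such that $\rho(x)^{q-1}\ge2\sqrt e\,\|L_x\|_p$ almost everywhere. Then

$$\mathbb E[\rho F]\le(1+2/q)\,\mathbb E\rho^q.$$

*Proof.* Put $\rho_S=P_S\rho$. Let $D_k^S(x)$ be the average of $D_k(x)$ over the coordinates $x_{S^c}$. Equivalently, $D_k^S(x)$ is $P_{S\cup k}d_k$ evaluated with $X_k'$ in coordinate $k$. It depends only on $x_{S\setminus k}$ and $X_k'$, and $D_k^{S\cup k}=D_k^{S\setminus k}$.

Define the set functions

$$G(S)=\mathbb E[\rho\,P_Sf],\qquad R(S)=\mathbb E\rho_S^q,\qquad H_k(S)=\int\rho_S(x)\,h\big(\rho_S(x)^{q-1},D_k^S(x)\big)\,d\mu(x),$$

where $\mu$ is the law of $X$. Write $\partial_kG(S)=G(S\cup k)-G(S\setminus k)$, and similarly for $R$.

*Step 1: a bound for $\sum_kH_k$.* Lemma 8 gives

$$\sum_kh\big(\rho(x)^{q-1},D_k(x)\big)\le\rho(x)^{q-1}.$$

Integrate over $x_{S^c}$. By joint convexity, the same inequality holds with $P_S(\rho^{q-1})$ and $D_k^S$ in place of $\rho^{q-1}$ and $D_k$. Since $q-1\le1$, we have $P_S(\rho^{q-1})\le\rho_S^{q-1}$. As $h$ is nonincreasing in $\tau$, this yields

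$$\sum_kh\big(\rho_S(x)^{q-1},D_k^S(x)\big)\le\rho_S(x)^{q-1},\qquad\text{and so}\qquad\sum_kH_k(S)\le R(S).\tag{5}$$

*Step 2: revealing one coordinate.* Fix $S$, $k$ and $x_{S\setminus k}$. Let $g$ be $\rho_{S\cup k}$ evaluated with $X_k'$ in coordinate $k$, and put

$$m=\mathbb Eg=\rho_{S\setminus k}(x),\qquad\tau=m^{q-1},\qquad Y=D_k^S(x).$$

Let $\varphi$ be the deterministic function $\varphi(z)=\|(z+Y)_+\|_p$. By (5) for the set $S\setminus k$, we have $\varphi(\tau)\le2\tau$. Also $\|g\|_q\ge m$. Hölder's inequality and the convexity of $z^q$ give

$$\begin{aligned}\mathbb E[gY]&\le\|g\|_q\,\varphi(\tau)-m\tau\\&=(\|g\|_q-m)\,\varphi(\tau)+m\,h(\tau,Y)\\&\le\tfrac2q\,(\mathbb Eg^q-m^q)+m\,h(\tau,Y).\end{aligned}$$

Now $\partial_kG(S)=\mathbb E[\rho_{S\cup k}P_{S\cup k}d_k]$. So integrating over $x_{S\setminus k}$ gives

$$\partial_kG(S)\le\tfrac2q\,\partial_kR(S)+H_k(S\setminus k).\tag{6}$$

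*Step 3: passing from $S\setminus k$ to $S$.* To use (5), all the $H_k$ must be evaluated at the same set. The function $\varphi$ is convex and nondecreasing. Jensen's inequality for the probability density $g/m$ therefore gives

$$\mathbb E\big[g\,\varphi(g^{q-1})\big]\ge m\,\varphi(\mathbb Eg^q/m)\ge m\,\varphi(\tau).$$

Integrate over $x_{S\setminus k}$. The left side becomes $H_k(S\cup k)+R(S\cup k)$, and the right side becomes $H_k(S\setminus k)+R(S\setminus k)$. Hence, whether or not $k\in S$,

$$H_k(S\setminus k)\le H_k(S)+1_{\{k\in S\}}\,\partial_kR(S).\tag{7}$$

*Step 4: integration over the density.* Combining (5), (6) and (7),

$$\sum_k\partial_kG(S)\le\sum_k\Big(\frac2q+1_{\{k\in S\}}\Big)\partial_kR(S)+R(S).$$

Let $\bar G(s)=\mathbf E_sG(S)$ and $\bar R(s)=\mathbf E_sR(S)$. Differentiating these polynomials gives the Margulis–Russo formula $\bar G'(s)=\mathbf E_s\sum_k\partial_kG(S)$, and likewise for $\bar R$. Since $\partial_kR(S)$ is independent of the event $\{k\in S\}$,

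$$\bar G'(s)\le\Big(\frac2q+s\Big)\bar R'(s)+\bar R(s)=\frac d{ds}\Big[\Big(\frac2q+s\Big)\bar R(s)\Big].$$

Integrate over $[0,1]$, using $\bar G(1)-\bar G(0)=\mathbb E[\rho F]$, $\bar R(1)=\mathbb E\rho^q$ and $\bar R(0)\ge0$. ∎

To finish the proof of Theorem 2, let $b(x)=2\sqrt e\,\|L_x\|_p+\eta$ with $\eta>0$. Rescale $f$ and $\eta$ together so that $\|b\|_p=1$. Choose a function $w$ of $X$ with $\|w\|_q=2$ and $\mathbb E[wF]=2\|F\|_p$.

The functions $\rho_\pm=w_\pm+b^{p-1}$ satisfy $\rho_\pm^{q-1}\ge b$. Apply Proposition 9 to $(f,\rho_+)$ and to $(-f,\rho_-)$, and add:

$$2\|F\|_p\le\Big(1+\frac2q\Big)\mathbb E\big[(|w|+b^{p-1})^q+b^p\big]\le\Big(1+\frac2q\Big)(3^q+1).$$

The last expression is log-convex in $q$. It equals $12$ at $q=1$ and $20$ at $q=2$, so it is at most $20$. Thus $\|F\|_p\le10\|b\|_p$. Undoing the scaling and letting $\eta\to0$ gives

$$\|F\|_p\le20\sqrt e\,\|L\|_p\le33\,\|L\|_p.\qquad∎$$

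## 7. Proofs of the explicit bounds

**Corollary 3.** We use two known bounds for sums, both for $p\ge2$. For $0<\alpha\le1$,

$$\|Y_{[n]}\|_p\le C_\alpha\Big(\sqrt p\,\Big(\sum_k\|Y_k\|_{\psi_\alpha}^2\Big)^{1/2}+p^{1/\alpha}\max_k\|Y_k\|_{\psi_\alpha}\Big);$$

see [La] and [KC, Theorem 3.1]. By [JSZ],

$$\|Y_{[n]}\|_p\le\frac{Cp}{\log p}\Big(\|Y_{[n]}\|_2+\Big(\sum_k\|Y_k\|_p^p\Big)^{1/p}\Big).$$

Apply these to $L_x$, take the $L^p$ norm in $x$, and use Theorem 2. ∎

**Theorem 4(a) and (b).** Put $A_r=\sup_x\sum_k\mathbb E|D_k(x)|^r$. Suppose that, for some $w$ and $c$,

$$A_j\le\tfrac12\,j!\,w\,c^{j-2}\qquad(j=2,3,\dots).\tag{8}$$

Expanding the exponential and using $\log z\le z-1$ gives

$$\log\mathbb Ee^{\lambda L_x}\le\frac{\lambda^2w}{2(1-c\lambda)}\qquad(0<\lambda<1/c).$$

Lemma 5 gives the same bound for $F$. The standard Chernoff computation [BLM, §2.4] then yields

$$\mathbb P\big(F>\sqrt{2wu}+cu\big)\le e^{-u},\qquad\mathbb P(F>t)\le e^{-t^2/(2w+2ct)}.$$

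By definition, $A_r\le r^rVM^{r-2}$ for real $r\ge2$. Also $j^j/j!\le2e^{j-2}$ for $j\ge2$, by induction. So (8) holds with $w=4V$ and $c=eM$, which gives the bounds in (a).

For (b), let $\ell=\log(4V/v)\ge0$. For $j\ge3$, put $r=j+\ell$ and $\theta=(j-2)/(r-2)$. Since $A_2=v$, Hölder's inequality gives

$$A_j\le v^{1-\theta}A_r^\theta\le v\,(rM)^{j-2}(r/2)^{2\theta}e^{\ell\theta}.$$

Bernoulli's inequality gives $(r/2)^\theta\le j/2$. Also $\ell\theta\le j-2$ and $r\le j(1+\ell/3)$. Hence

$$A_j\le\tfrac14\,v\,j^j\big(eM(1+\ell/3)\big)^{j-2}.$$

So (8) holds with $w=v$ and $c=e^2M(1+\ell/3)$. The optimality claims are proved in Section 8. ∎

**Theorem 4(c).** Rescale so that $m_r=1$. We may assume $u\ge\log2$. Put $y=e^{u/r}$, and split $F=Z+U$ as in Section 5, truncating at $y$ instead of $4$. Then $\mathbb EU\le y^{1-r}$, so $\mathbb P(U>y)\le e^{-u}$.

Let $B_j=\sup_x\sum_k\mathbb E(D_k(x)\wedge y)_+^j$. The truncated variables have nonpositive means, and $e^z\le1+z+z^2/2+\sum_{j\ge3}z_+^j/j!$ for real $z$. So Lemma 5 gives, for $\lambda>0$,

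$$\log\mathbb Ee^{\lambda Z}\le\frac{\lambda^2v}2+\sum_{j\ge3}\frac{\lambda^jB_j}{j!}.$$

Take $\lambda=\min(\sqrt{2u/v},\,u/y)$, and note that $\lambda\le u/y\le r/e$.

For $j\ge r$ we have $B_j\le e^{-u}y^j$. Since $\lambda y\le u$, these terms sum to at most $\lambda y$.

For $3\le j<r$, put $\theta=(j-2)/(r-2)$, so that $r\theta\ge1$. Hölder's inequality and $2u\ge1$ give

$$\lambda^jB_j\le(\lambda^2v)^{1-\theta}\lambda^{r\theta}\le2u\lambda\,(r/e)^{r\theta-1}\le C_r\lambda y.$$

By Chernoff's bound, with probability at least $1-e^{-u}$,

$$Z\le\frac u\lambda+\frac{\lambda v}2+C_r'y\le\sqrt{2vu}+(C_r'+1)y.$$

A union bound finishes the proof. ∎

## 8. Sharpness

**The constants in Theorem 4.** Let $Y^{(\varepsilon)}$ equal $\pm1$ with probability $\varepsilon/2$ each, and $0$ otherwise. For $\varepsilon\le1/e$, its $\psi_1$ norm is $1/(e\log(1/\varepsilon))$. Let $F$ be a sum of $n$ independent copies.

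* Take $\varepsilon=e^{-2}$. Then $\operatorname{Var}F=v=4V$, while $M$ is constant. Let $n\to\infty$, use the central limit theorem, and then let $u\to\infty$. This shows that the $8$ in (a) and the $2$ under the square root in (b) cannot be decreased.

* Take $\varepsilon=1/n$. Then $v=1$, $M=1/(e\log n)$ and $\log(4V/v)\sim\log n$. The variable $F$ converges in law to a difference of two independent Poisson variables, whose upper tail is not sub-Gaussian. So the coefficient of $u$ in (b) cannot tend to zero, and the logarithm is necessary.

Next take $n=1$, and let $F$ be a standard Laplace variable times an independent Bernoulli$(\varepsilon)$ variable. Then

$$M=\sup_{r\ge1}\frac{(\varepsilon\,\Gamma(r+1))^{1/r}}r\longrightarrow\frac1e\qquad(\varepsilon\to0),$$

while $\mathbb P(F>t)=\varepsilon e^{-t}/2$. Letting $u\to\infty$ and then $\varepsilon\to0$ shows that the $e$ in (a) cannot be decreased.

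**The supremum in Theorem 1 cannot be replaced by an average.** Let the $X_k$ be Bernoulli$(\varepsilon)$, write $|x|=\sum_kx_k$, and put $f(x)=\sum_{0\le j<|x|}1/(n-j)$. Then

$$D_k(x)=\frac{X_k'-\varepsilon}{n-|x|+x_k},\qquad L\le\frac{|X'|}{\max(n-|X|,1)}\le n.$$

So $L>1$ forces $|X|+|X'|\ge n+1$. For fixed $n$ and $\varepsilon\to0$, this gives $\mathbb E(L-1)_+=O(\varepsilon^{n+1})$. But with probability $\varepsilon^n$ we have $F=\sum_{j=1}^n1/j-o(1)$. Hence no absolute constant $C$ satisfies $\mathbb E(F-C)_+\le C\,\mathbb E(L-1)_+$. In particular, Theorem 2 does not extend from powers to all convex functions.

**Integrated tails cannot be replaced by tails.** Let $X_1,X_2$ be uniform on $\mathbb Z/m\mathbb Z$, and put

$$f(x)=m\big(1_{\{x_1+x_2=0\}}-1_{\{x_1=0\}}-1_{\{x_2=0\}}\big).$$

Then $\mathbb Ef=-1$, so $\mathbb P(F\ge1)\ge1-2/m$. On the other hand, $d_k=m(1_{\{x_1+x_2=0\}}-1_{\{x_k=0\}})$, so $\mathbb P(L_x\ne0)\le4/m$ for every $x$. Hence no absolute constant $C$ satisfies $\mathbb P(F>Ct)\le C\sup_x\mathbb P(|L_x|>t)$ for all $t>0$.
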